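\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\algrule}{\par\smallskip\hrule\smallskip}

\title{The cost of estimating the spectral gap of a quantum channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How quickly a quantum Markov chain forgets its initial state is controlled by the spectral gap of its transition channel. When the channel is a black box on a $d$-dimensional system, the general way to find the gap has been process tomography, which needs order $d^4$ uses. In this paper, the cost of estimating the gap is determined up to one logarithmic factor. Suppose that the gap is at least $\gamma_*$, and that the unknown stationary state has eigenvalues at least $\sigma_*$. Then relative error $\varepsilon$ can be reached with order $d/(\sigma_*\gamma_*\varepsilon^2)$ uses, times $\log(1/(\sigma_*\varepsilon))$. No algorithm, however adaptive or coherent, can manage with fewer than order $d/(\sigma_*\gamma_*\varepsilon^2)$. The logarithm disappears when the stationary state is known. In particular, the gap of any unital channel can be estimated with $O(d^2/(\gamma_*\varepsilon^2))$ uses. The same method determines, up to a constant factor, how many copies of a bipartite state are needed to estimate its quantum maximal correlation. The estimator is a single observable, built from a power sum of an empirical matrix whose entries do not commute.
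\end{abstract}

\section{Introduction}

Quantum Markov chains are used to prepare thermal states \citep{temme2011,chen2023}, to randomize quantum information \citep{hastings2007,benaroya2010}, and to model open systems. One step of such a chain is a quantum channel $\Phi$ acting on $d\times d$ density matrices. Suppose that $\Phi$ has a stationary state $\sigma$ whose eigenvalues are at least $\sigma_*>0$. The channel then defines a Markov operator on a Hilbert space of matrices weighted by $\sigma$. If $\gamma$ denotes the spectral gap of this operator, in the singular value sense described in Section~\ref{sec:operators}, then
\[
\|\Phi^t(\xi)-\sigma\|_1\le \sigma_*^{-1/2}(1-\gamma)^t
\]
for every initial state $\xi$. A good estimate of $\gamma$ therefore tells the user how long to run the chain.

The gap can rarely be calculated. \citet{bookatz2013} showed that testing whether it is large is co-QMA-complete, even for unital channels given by explicit circuits. We consider the statistical version of their problem: how many uses of an unknown channel are needed to estimate its gap? For a classical reversible chain with least stationary probability $\pi_*$, \citet{hsu2019} showed that $1/(\pi_*\gamma\varepsilon^2)$ transitions give relative error $\varepsilon$, up to logarithmic factors. \citet{wolfer2019} treated non-reversible chains. These methods begin by counting transitions, and this step has no quantum counterpart. The entries of a quantum transition matrix are expectations of observables that cannot be measured together.

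One can, of course, reconstruct the whole channel. The cost of doing so is now well understood: it is of order $kd^2$ for Kraus rank $k$, and hence of order $d^4$ in general \citep{mele2025,chen2026}. We know of no earlier method for the gap of a general black-box channel that improves on tomography. The quantum algorithm of \citet{connolly2026} solves a different problem, in which the chain is classical and its transition matrix is supplied through a block encoding.

In this paper, we show that the number of uses needed to estimate a gap $\gamma\ge\gamma_*$ to relative error $\varepsilon$ lies between constant multiples of
\[
\frac{d}{\sigma_*\gamma_*\varepsilon^2}
\qquad\text{and}\qquad
\frac{d}{\sigma_*\gamma_*\varepsilon^2}\,\log\frac{1}{\sigma_*\varepsilon}\,.
\]
Up to logarithms, this is $d$ times the classical rate. When the stationary state is within a constant factor of uniform, the dependence on dimension is essentially $d^2$, the square root of the cost of tomography. No reversibility is assumed, and the lower bound holds for arbitrary adaptive algorithms with quantum memory. We also show that the first of the two rates is, up to constants, the exact number of copies needed to estimate one minus the quantum maximal correlation of \citet{beigi2013} to relative error $\varepsilon$.

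Our estimator replaces an extreme eigenvalue by a root of a power sum. This device is standard in matrix concentration \citep{ahlswede2002,tropp2012}, and \citet{qin2019} used it to estimate the gaps of classical trace-class Markov operators. We form the power sum by a partial trace, which turns it into one observable that can be measured. Tracing out an unknown optimal direction in this way is related to the quantum OR bounds of \citet{aaronson2006} and \citet{harrow2017}. The main new ingredient is a lower tail bound for an empirical matrix with non-commuting entries in an arbitrary product state.

Two questions remain. We do not know whether the logarithm is needed when $\sigma$ is unknown. For the subclass of unital channels, we prove optimality only among algorithms that work with copies of the Choi state. Throughout, we count uses of the channel and make no claim about gate complexity.

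The plan is as follows. Quantum Markov operators are introduced in Section~\ref{sec:operators}. In Section~\ref{sec:rep}, the gap is represented as the least eigenvalue of a quadratic form attached to a bipartite state. The power sum estimator is developed in Section~\ref{sec:power}, and the resulting algorithms are given in Section~\ref{sec:alg}. Their efficiency is the subject of Section~\ref{sec:lower}. Section~\ref{sec:examples} treats quantum expanders, Gibbs samplers, and channels that mix without having a one-step gap. Two proofs are deferred to the appendix.

\section{Quantum Markov operators}\label{sec:operators}

Let $d\ge2$, and let $\M$ be the set of complex $d\times d$ matrices. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. A \emph{state} is a positive semidefinite matrix of trace one. For a state $\tau$ and $X,Y\in\M$, put
\[
\langle X,Y\rangle_\tau=\tr(\tau X^*Y),\qquad
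\|Y\|_\tau^2=\langle Y,Y\rangle_\tau,\qquad
\var_\tau Y=\min_{c\in\C}\|Y-cI\|_\tau^2\,.
\]
We call $Y$ \emph{centered} under $\tau$ if $\tr(\tau Y)=0$. The notation $\tau\approx_\eta\tau'$ means that $e^{-\eta}\tau'\le\tau\le e^{\eta}\tau'$ in the positive semidefinite order.

A \emph{channel} is a completely positive, trace preserving linear map $\Phi:\M\to\M$. Its Markov operator $P$ is defined by $\tr(\Phi(\xi)Y)=\tr(\xi\,PY)$. We have $PI=I$, and the Kadison--Schwarz inequality states that
\begin{equation}\label{eq:KS}
(PY)^*(PY)\le P(Y^*Y)\,.
\end{equation}
Assume that $\Phi(\sigma)=\sigma$ for a positive definite state $\sigma$. By \eqref{eq:KS}, $P$ is a contraction for $\|\cdot\|_\sigma$, and it maps centered matrices to centered matrices. Define
\[
\lambda(\Phi)=\max\{\|PY\|_\sigma:\ \tr(\sigma Y)=0,\ \|Y\|_\sigma=1\},
\qquad \gamma(\Phi)=1-\lambda(\Phi)\,.
\]
We call $\gamma(\Phi)$ the spectral gap. If $P$ is self-adjoint for $\langle\cdot,\cdot\rangle_\sigma$, this is the usual absolute spectral gap. If $\Phi$ is unital, so that $\sigma=I/d$, it is the gap used to define quantum expanders. For a classical chain, $\lambda(\Phi)^2$ is the second eigenvalue of the multiplicative reversibilization of \citet{fill1991}.

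The gap controls convergence by the usual argument \citep[cf.][]{temme2010}. Suppose that $\sigma\ge\sigma_*I$. Every state $\xi$ satisfies $\xi\le\sigma/\sigma_*$. Applying the Cauchy--Schwarz inequality to $P^t(Y-\tr(\sigma Y)I)$ gives
\begin{equation}\label{eq:mix}
\big|\tr\big[(\Phi^t(\xi)-\sigma)Y\big]\big|\le\sigma_*^{-1/2}\lambda(\Phi)^t\,\|Y\|_\sigma\,.
\end{equation}
For $Y=ww^*$ with $w$ a unit vector, $\|Y\|_\sigma=(w^*\sigma w)^{1/2}\le\sigma_*^{-1/2}w^*\sigma w$. Hence
\begin{equation}\label{eq:relmix}
-\sigma_*^{-1}\lambda(\Phi)^t\,\sigma\ \le\ \Phi^t(\xi)-\sigma\ \le\ \sigma_*^{-1}\lambda(\Phi)^t\,\sigma\,.
\end{equation}

Let $\mathcal C(\sigma_*,\gamma_*)$ be the class of channels that have a stationary state $\sigma\ge\sigma_*I$ and gap at least $\gamma_*>0$. An algorithm with $n$ \emph{queries} applies $\Phi$ at most $n$ times to a $d$-dimensional register of an arbitrarily large quantum memory. Before, between and after the queries, it may perform any operations that do not depend on $\Phi$. An \emph{$\varepsilon$-estimate} of a positive number $\gamma$ is a random number that lies in $[(1-\varepsilon)\gamma,(1+\varepsilon)\gamma]$ with probability at least $2/3$. As usual, taking medians makes the failure probability exponentially small.

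\section{Bipartite states and a variational representation of the gap}\label{sec:rep}

Let $\rho$ be a state on $\cH=\C^d\otimes\C^d$ with positive definite marginals $\rho_A$ and $\rho_B$. Its \emph{maximal correlation} \citep{beigi2013} is
\[
\mu(\rho)=\max\big|\tr[\rho(X^*\otimes Y)]\big|\,,
\]
where $X$ and $Y$ are centered and of unit norm under $\rho_A$ and $\rho_B$, respectively. Let $\mathcal S(\sigma_*,\gamma_*)$ be the class of states with $\rho_A,\rho_B\ge\sigma_*I$ and $1-\mu(\rho)\ge\gamma_*$.

Since the marginals are unknown, we need a version of $1-\mu(\rho)$ with arbitrary weights. For $v=(X,Y)\in\M\oplus\M$, define
\[
D_v=X\otimes I-I\otimes Y,\qquad \cE_\rho(v)=\tr(\rho\,D_v^*D_v)\,.
\]
Given positive definite states $\alpha$ and $\beta$, equip $\M\oplus\M$ with the Hilbert norm $\|v\|^2=\|X\|_\alpha^2+\|Y\|_\beta^2$. Let $\one=(I,I)$, and let $\cV$ be its orthogonal complement. Note that $D_\one=0$. For any state $\rho$ on $\cH$, set
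\begin{equation}\label{eq:G}
G(\rho;\alpha,\beta)=\min_{v\in\cV,\ \|v\|=1}\cE_\rho(v)
=\min_{v\notin\C\one}\ \frac{\cE_\rho(v)}{\min_c\|v-c\one\|^2}\,.
\end{equation}

A channel gives rise to bipartite states in the following way. For a positive definite state $\tau$, let $\phi_\tau=\sum_ie_i\otimes\tau^{1/2}e_i$, where $(e_i)$ is the standard basis, and let
\[
\rho_\tau=(\mathrm{id}\otimes\Phi)(\phi_\tau\phi_\tau^*)\,.
\]
If $\tau$ is known, one query produces one copy of $\rho_\tau$. Its marginals are the transpose $\tau^T$ and $\Phi(\tau)$. The state $\rho_{I/d}$ is the Choi state of $\Phi$.

The next result shows that rough knowledge of the weights changes the gap only by a \emph{relative} error. This matters when the gap is small.

\begin{proposition}\label{prop:rep}
\begin{enumerate}
\item[(i)] If $\alpha\approx_\eta\rho_A$ and $\beta\approx_\eta\rho_B$, then
\[
e^{-\eta}(1-\mu(\rho))\le G(\rho;\alpha,\beta)\le e^{\eta}(1-\mu(\rho))\,.
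\]
\item[(ii)] If $\tau$ and $\Phi(\tau)$ are positive definite, then
\begin{equation}\label{eq:ratio}
\mu(\rho_\tau)^2=\max_{Y\notin\C I}\frac{\var_\tau(PY)}{\var_{\Phi(\tau)}Y}\,.
\end{equation}
In particular, $\mu(\rho_\sigma)=\lambda(\Phi)$.
\item[(iii)] If $\tau\approx_\eta\sigma$, then
$e^{-2\eta}\gamma(\Phi)\le G(\rho_\tau;\tau^T,\tau)\le e^{2\eta}\gamma(\Phi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), first take $\alpha=\rho_A$ and $\beta=\rho_B$. Every $v\in\cV$ has the form $(X+cI,Y-cI)$ with $X$ and $Y$ centered. Then $\|v\|^2=\|X\|_\alpha^2+\|Y\|_\beta^2+2|c|^2$, and
\[
\cE_\rho(v)=\|X\|_\alpha^2+\|Y\|_\beta^2-2\operatorname{Re}\tr[\rho(X^*\otimes Y)]+4|c|^2
\ge(1-\mu(\rho))\|v\|^2\,.
\]
Equality holds for $c=0$ and an optimal pair with the right phase. This settles the case $\eta=0$. In general, changing the weights multiplies the denominator in \eqref{eq:G} by a factor in $[e^{-\eta},e^\eta]$.

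For (ii), put $X'=\tau^{1/2}X^T\tau^{-1/2}$. The map $X\mapsto X'$ is a linear bijection that fixes $I$, and $(X\otimes I)\phi_\tau=(I\otimes X')\phi_\tau$. Therefore
\[
\|X\|_{\tau^T}=\|X'\|_\tau,\qquad
\tr(\tau^TX)=\tr(\tau X'),\qquad
\tr[\rho_\tau(X^*\otimes Y)]=\langle X',PY\rangle_\tau\,.
\]
If $Y$ is centered under $\Phi(\tau)$, then $PY$ is centered under $\tau$. Maximizing over $X'$ gives \eqref{eq:ratio}.

For (iii), the same identities give $\cE_{\rho_\tau}(X,Y)=\tr[\tau\,\Gamma(X',Y)]$, where
\[
\Gamma(X,Y)=(X-PY)^*(X-PY)+P(Y^*Y)-(PY)^*(PY)\,.
\]
This matrix does not involve $\tau$, and it is positive semidefinite by \eqref{eq:KS}. Thus
\[
G(\rho_\tau;\tau^T,\tau)=\min_{(X,Y)\notin\C\one}\
\frac{\tr[\tau\,\Gamma(X,Y)]}{\min_c\big(\|X-cI\|_\tau^2+\|Y-cI\|_\tau^2\big)}\,.
\]
Replacing $\tau$ by $\sigma$ changes the numerator and the denominator by factors in $[e^{-\eta},e^\eta]$. At $\tau=\sigma$ the minimum equals $\gamma(\Phi)$, by (i) and (ii).
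\end{proof}

\section{Power sums of an empirical operator}\label{sec:power}

Throughout this section, $\alpha$ and $\beta$ are known, $\rho$ is an arbitrary state on $\cH$, and $G=G(\rho;\alpha,\beta)$. We use the constants
\begin{gather*}
m=\dim\cV=2d^2-1,\qquad
R=\tr\alpha^{-1}+\tr\beta^{-1},\qquad
r=\|\alpha^{-1}\|+\|\beta^{-1}\|,\\
L=\log m+\frac{3R}{2r}\,.
\end{gather*}
Since $m\ge7$ and $R\ge r$, we have $L>3$.

We begin with the empirical version of $\cE_\rho$. Let $D_v^{(i)}$ denote $D_v$ acting on the $i$th factor of $\cH^{\otimes n}$. Define linear maps $Z_i:\cV\otimes\cH^{\otimes n}\to\cH^{\otimes n}$ and an operator $H$ on $\cV\otimes\cH^{\otimes n}$ by
\[
Z_i(v\otimes x)=D_v^{(i)}x,\qquad H=\frac1n\sum_{i=1}^nZ_i^*Z_i\,.
\]
One may think of $H$ as an $m\times m$ sample covariance matrix whose entries are operators on the $n$ copies. It does not depend on $\rho$, and
\begin{equation}\label{eq:mean}
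\tr[(vv^*\otimes\rho^{\otimes n})H]=\cE_\rho(v),\qquad v\in\cV.
\end{equation}

Each summand $Z_i^*Z_i$ has norm $R$. However, different summands are nearly orthogonal, so that a sum of a few of them is hardly larger than one.

\begin{lemma}\label{lem:gram}
For every $K\subset\{1,\dots,n\}$, $\ \big\|\sum_{i\in K}Z_i^*Z_i\big\|\le R+r|K|$.
\end{lemma}

\begin{proof}
We have $Z_iZ_j^*=\sum_vD_v^{(i)}(D_v^{(j)})^*$, where $v$ runs over any orthonormal basis of $\cV$. Because $D_\one=0$, we may instead sum over any orthonormal basis of $\M\oplus\M$. Let $(u_k)$ be an orthonormal eigenbasis of $\alpha$, with eigenvalues $(a_k)$. The elements $(a_k^{-1/2}u_lu_k^*,0)$ form an orthonormal basis of the first summand. Their contribution to $Z_iZ_i^*$ is
\[
\sum_{k,l}a_k^{-1}u_lu_k^*u_ku_l^*=(\tr\alpha^{-1})I\,.
\]
For $i\ne j$, their contribution to $Z_iZ_j^*$ is
\[
\sum_{k,l}a_k^{-1}\,u_lu_k^*\otimes u_ku_l^*=F(\alpha^{-1}\otimes I)\,,
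\]
where $F$ is the unitary that swaps the first registers of copies $i$ and $j$. The second summand is treated in the same way. Hence $Z_iZ_i^*=RI$, and $\|Z_iZ_j^*\|\le r$ for $i\ne j$. Finally, $\sum_{i\in K}Z_i^*Z_i$ has the same norm as the block matrix $(Z_iZ_j^*)_{i,j\in K}$. That norm is at most the largest row sum of the norms of the blocks.
\end{proof}

The usual matrix Chernoff bound does not apply to $H$, because the entries of $H$ commute neither with each other nor with $\rho^{\otimes n}$. The following theorem takes its place.

\begin{theorem}\label{thm:tail}
For every $u>0$,
\[
\tr\Big[(I_\cV\otimes\rho^{\otimes n})\,\mathbb I\big\{H^{1/2}\le G^{1/2}-u\big\}\Big]
\le\exp\Big(L-\frac{nu^2}{8r}\Big),
\]
where $\mathbb I\{\cdot\}$ denotes a spectral projection of $H$.
\end{theorem}

The proof is in Appendix~\ref{app:tail}. The dimensional term $\log m$ is multiplied only by the small constant $r$, and not by $R$. This is why no logarithm appears in \eqref{eq:simple} below. The effect resembles the intrinsic freeness of \citet{bandeira2023}, although their results are not used.

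We now define the estimator. Let $\theta=(nL/(2r))^{1/2}$, and set
\begin{equation}\label{eq:Lambda}
S=\tr_\cV\exp(-\theta H^{1/2}),\qquad \Lambda=-\frac1\theta\log S\,,
\end{equation}
where $\tr_\cV$ is the partial trace. If the entries of $H$ commuted, $S$ would be the $\theta$th power sum of the eigenvalues of $\exp(-H^{1/2})$, and $\Lambda$ would approximate the least eigenvalue of $H^{1/2}$. In any case, $S$ is a positive definite operator on $\cH^{\otimes n}$, so $\Lambda$ is an observable. Let $\hat\Lambda$ be the outcome of measuring it in the state $\rho^{\otimes n}$.

\begin{theorem}\label{thm:risk}
For every $\rho$ and $n$,
\begin{equation}\label{eq:risk}
\E\big|\hat\Lambda-G^{1/2}\big|\le6\Big(\frac{3R+2r\log m}{n}\Big)^{1/2}.
\end{equation}
In particular, if $\alpha,\beta\ge sI$, then
\begin{equation}\label{eq:simple}
\E\big|\hat\Lambda-G^{1/2}\big|\le19\Big(\frac{d}{sn}\Big)^{1/2}.
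\end{equation}
\end{theorem}

\begin{proof}
Put $\zeta=G^{1/2}-\hat\Lambda$. We first show that $\E\zeta\ge0$. Let $v$ be a unit vector in $\cV$ with $\cE_\rho(v)=G$, and let $J$ be the isometry $x\mapsto v\otimes x$. Computing the partial trace in a basis that contains $v$ shows that $S\ge J^*\exp(-\theta H^{1/2})J$. The logarithm is operator monotone. It also satisfies $\log(J^*BJ)\ge J^*(\log B)J$ for positive definite $B$, by the operator Jensen inequality \citep{hansen2003}. It follows that $\Lambda\le J^*H^{1/2}J$. By the scalar Jensen inequality and \eqref{eq:mean},
\[
\E\hat\Lambda\le\tr[(vv^*\otimes\rho^{\otimes n})H^{1/2}]\le G^{1/2}.
\]

Next, since $e^{-\theta\Lambda}=S$,
\[
\E e^{\theta\zeta}=\tr\big[(I_\cV\otimes\rho^{\otimes n})\exp\big(\theta(G^{1/2}-H^{1/2})\big)\big]\,.
\]
The right side is an integral against a positive measure of total mass $m$. Theorem~\ref{thm:tail} and the choice of $\theta$ give
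\[
\E e^{\theta\zeta}\le m+\int_0^\infty\theta\exp\Big(\theta u+L-\frac{nu^2}{8r}\Big)du
\le m+2\sqrt{\pi L}\,e^{2L}.
\]
As $L>3$ and $m\le e^L$, we obtain $\E e^{\theta\zeta_+}\le1+\E e^{\theta\zeta}\le e^{3L}$. Therefore $\E\zeta_+\le3L/\theta$, and
\[
\E|\zeta|=2\E\zeta_+-\E\zeta\le\frac{6L}\theta=6\Big(\frac{2rL}{n}\Big)^{1/2}.
\]
This is \eqref{eq:risk}. For \eqref{eq:simple}, use $R\le2d/s$, $r\le2/s$ and $\log m\le d$.
\end{proof}

\section{Estimation algorithms}\label{sec:alg}

It remains to find suitable weights. This is a tomography problem in dimension $d$ rather than $d^2$, and we use the following relative error bound.

\begin{theorem}[\citealp{pelecanos2026}]\label{thm:tomo}
There are a universal constant $C_0$ and an algorithm that, given $n$ copies of a state $\xi$ on $\C^d$, outputs a matrix $\hat\xi$ with the following property. With probability at least $0.99$, all unit vectors $w$ satisfy
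\[
|w^*(\hat\xi-\xi)w|\le C_0\Big\{\frac dn\Big(w^*\xi w+\frac dn\Big)\Big\}^{1/2}.
\]
\end{theorem}

If $\xi\ge sI$ and $n\ge d/s$, the right side is at most $C_0(2d/(sn))^{1/2}\,w^*\xi w$. Take the Hermitian part of $\hat\xi$ and normalize its trace. For $\eta\in(0,1)$, we conclude that $O(d/(s\eta^2))$ copies yield a state $\tau\approx_\eta\xi$ with probability at least $0.99$. We call this \emph{learning $\xi$ to accuracy $\eta$}. If the result is not positive definite, the algorithms below stop and return zero.

Fix $\varepsilon\in(0,1)$, and put
\[
\eta=\frac{\varepsilon}{10},\qquad
n=\Big\lceil\frac{380^2\,d}{\sigma_*\gamma_*\eta^2}\Big\rceil,\qquad
t=\Big\lceil\frac1{\gamma_*}\log\frac{4}{\sigma_*\eta}\Big\rceil.
\]

\algrule
\noindent Algorithm 1: Estimating $1-\mu(\rho)$ for $\rho\in\mathcal S(\sigma_*,\gamma_*)$.
\begin{enumerate}
\item Learn $\rho_A$ and $\rho_B$ to accuracy $\eta$. Call the results $\alpha$ and $\beta$.
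\item Measure the observable \eqref{eq:Lambda} on $n$ fresh copies of $\rho$, and return $\hat\Lambda^2$.
\end{enumerate}
\algrule
\noindent Algorithm 2: Estimating $\gamma(\Phi)$ for $\Phi\in\mathcal C(\sigma_*,\gamma_*)$.
\begin{enumerate}
\item Learn $\Phi^t(I/d)$ to accuracy $\eta/2$, using $t$ queries per copy. Call the result $\tau$.
\item Prepare $n$ copies of $\rho_\tau$, using one query per copy.
\item Measure the observable \eqref{eq:Lambda} with $\alpha=\tau^T$ and $\beta=\tau$, and return $\hat\Lambda^2$.
\end{enumerate}
\algrule

\begin{theorem}\label{thm:upper}
Algorithm 1 returns an $\varepsilon$-estimate of $1-\mu(\rho)$ and uses $O(d/(\sigma_*\gamma_*\varepsilon^2))$ copies. Algorithm 2 returns an $\varepsilon$-estimate of $\gamma(\Phi)$ and makes
\[
O\Big(\frac{d}{\sigma_*\gamma_*\varepsilon^2}\log\frac1{\sigma_*\varepsilon}\Big)
\]
queries. If $\sigma$ is known, then $O(d/(\sigma_*\gamma_*\varepsilon^2))$ queries suffice. The implied constants are universal.
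\end{theorem}

\begin{proof}
Let $\gamma$ denote the quantity to be estimated. By \eqref{eq:relmix}, $\Phi^t(I/d)$ lies between $(1-\eta/4)\sigma$ and $(1+\eta/4)\sigma$. So in Algorithm 2, a successful first step gives $\tau\approx_\eta\sigma$. In both algorithms, the first step succeeds with probability at least $0.98$. Condition on a successful outcome. Then $\alpha,\beta\ge(\sigma_*/2)I$, and Proposition~\ref{prop:rep} gives
\[
e^{-2\eta}\gamma\le G\le e^{2\eta}\gamma\,.
\]
In particular, $G\ge\gamma_*/2$. By \eqref{eq:simple} and Markov's inequality, with probability at least $0.9$,
\[
|\hat\Lambda-G^{1/2}|\le190\Big(\frac{2d}{\sigma_*n}\Big)^{1/2}\le\eta\,G^{1/2}.
\]
On this event, $1-4\eta\le\hat\Lambda^2/\gamma\le e^{4\eta}$, so the relative error is at most $\varepsilon$. The first step needs $O(d/(\sigma_*\eta^2))$ copies, which gives the stated costs. If $\sigma$ is known, omit that step and take $\tau=\sigma$.
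\end{proof}

\section{Efficiency of the algorithms}\label{sec:lower}

We now show that Algorithm 1 is optimal up to a constant, and that Algorithm 2 is optimal up to its logarithmic factor. The proof simulates each query from one copy of a fixed state, as in \citet{ji2008}. It then applies the quantum second moment method \citep{odonnell2015,odonnell2025} in the following form.

\begin{lemma}\label{lem:second}
Let $\xi_0$ be a positive definite state, and let $\xi$ and $\xi'$ be independent and identically distributed random states. Suppose that a test accepts $\xi_0^{\otimes n}$ with probability at most $1/3$, and accepts $\E\xi^{\otimes n}$ with probability at least $2/3$. Then
\[
\E\big[\tr(\xi\,\xi_0^{-1}\xi')\big]^n\ge\frac{13}{9}\,.
\]
\end{lemma}

\begin{proof}
Let $B=\xi_0^{\otimes n}$ and $A=\E\xi^{\otimes n}-B$. The test shows that $\|A\|_1\ge2/3$. Choose a unitary $V$ with $\|A\|_1=\tr(VA)=\tr(B^{1/2}V\,AB^{-1/2})$. By the Cauchy--Schwarz inequality,
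\[
\|A\|_1^2\le\tr(AB^{-1}A)=\E\big[\tr(\xi\,\xi_0^{-1}\xi')\big]^n-1\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\ge3$, $\sigma_*\le1/(2d)$, $\gamma_*\le1/4$ and $\varepsilon\le1/20$. Any algorithm that returns an $\varepsilon$-estimate of $\gamma(\Phi)$ for every $\Phi\in\mathcal C(\sigma_*,\gamma_*)$ needs at least
\[
10^{-4}\,\frac{d}{\sigma_*\gamma_*\varepsilon^2}
\]
queries. The same number of copies is needed to return an $\varepsilon$-estimate of $1-\mu(\rho)$ for every $\rho\in\mathcal S(\sigma_*,\gamma_*)$.
\end{theorem}

\begin{proof}
Put $s=2\sigma_*$, $g=2\gamma_*$, $h=9\varepsilon$ and $k=\lfloor(d-1)/2\rfloor$. Then $s\le1/d$, $g\le1/2$, $h<1/2$ and $k\ge d/4$. Split $\C^d$ orthogonally as $E_0\oplus E_1\oplus E_2$, with $\dim E_1=\dim E_2=k$. Let $U$ be a self-adjoint unitary that exchanges $E_1$ with $E_2$ and is the identity on $E_0$. Let $\omega_0$ be the state that equals $sI$ on $E_1\oplus E_2$ and is scalar on $E_0$. Then $\omega_0\ge sI$ and $U\omega_0U=\omega_0$. For a unit vector $\psi\in E_1$, define
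\[
\Delta_\psi=\psi\psi^*-U\psi\psi^*U,\qquad \omega_\psi=\omega_0-hs\Delta_\psi\,.
\]
For $\omega=\omega_0$ or $\omega=\omega_\psi$, consider the channel
\[
\Phi(\xi)=(1-g)U\xi U+g\tr(\xi)\,\omega\,.
\]
In the first case, $\omega_0$ is stationary. In the second case, $U\Delta_\psi U=-\Delta_\psi$ shows that
\[
\omega_0-\frac{ghs}{2-g}\,\Delta_\psi
\]
is stationary. These stationary states, and also $\Phi(\omega_0)$, are at least $\sigma_*I$.

We next compare the gaps. Let $\tau$ be either $\omega_0$ or the stationary state. Since $PY=(1-g)UYU+g\tr(\omega Y)I$, formula \eqref{eq:ratio} becomes
\[
\mu(\rho_\tau)^2=(1-g)^2\max_{Y\notin\C I}\frac{\var_{U\tau U}Y}{\var_{\Phi(\tau)}Y}\,.
\]
The inequality $\Phi(\tau)\ge(1-g)U\tau U$ gives $\mu(\rho_\tau)^2\le1-g$, and so $1-\mu(\rho_\tau)\ge\gamma_*$. Thus $\Phi\in\mathcal C(\sigma_*,\gamma_*)$ and $\rho_{\omega_0}\in\mathcal S(\sigma_*,\gamma_*)$ in all cases.

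If $\omega=\omega_0$, then $1-\mu(\rho_\tau)=g$. If $\omega=\omega_\psi$, write $\tau=\omega_0-b\Delta_\psi$ with $b\ge0$, and take $Y=e\psi^*$ for a unit vector $e\in E_0$. This matrix is centered under both $U\tau U$ and $\Phi(\tau)$, and
\[
\var_{U\tau U}Y=s+b,\qquad
\var_{\Phi(\tau)}Y=(1-g)(s+b)+gs(1-h)\le(s+b)(1-gh)\,.
\]
Hence $\mu(\rho_\tau)\ge(1-g)(1+gh/2)$, and $1-\mu(\rho_\tau)\le g(1-h/4)$. Since $(1+\varepsilon)(1-h/4)<1-\varepsilon$, an $\varepsilon$-estimate of either $\gamma(\Phi)$ or $1-\mu(\rho_{\omega_0})$ distinguishes $\omega_0$ from every $\omega_\psi$.

Now let $\tilde\omega=(1-g)\oplus g\omega$, a state on $\C\oplus\C^d$. One copy of $\tilde\omega$ simulates one query exactly. Measure which summand it occupies. In the first case, apply $U$ to the query register. In the second case, replace that register by the remaining state $\omega$. One query, in turn, produces one copy of $\rho_{\omega_0}$. So an algorithm of either kind with cost $n$ yields a test on $\tilde\omega^{\otimes n}$, whatever it does between queries.

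Choose $\psi$ and $\psi'$ independently and uniformly from the unit sphere of $E_1$. Then
\[
\tr(\tilde\omega_\psi\,\tilde\omega_0^{-1}\tilde\omega_{\psi'})=1+2gh^2s\,|\psi^*\psi'|^2,
\qquad
\E|\psi^*\psi'|^{2j}=\frac{j!}{k(k+1)\cdots(k+j-1)}\le\frac{j!}{k^j}\,.
\]
Let $x=2ngh^2s/k$. If $x<1$, Lemma~\ref{lem:second} gives
\[
\frac{13}9\le\E\exp\big(xk|\psi^*\psi'|^2\big)\le\frac1{1-x}\,.
\]
Therefore $x\ge4/13$ in any case. Substituting the values of $g$, $h$, $s$ and $k$ gives $n\ge d/(8424\,\sigma_*\gamma_*\varepsilon^2)$.
\end{proof}

\section{Examples}\label{sec:examples}

We apply the method to three families of channels. In the first two, the stationary state is known, so the estimator needs no prior bound on the gap.

\subsection{Quantum expanders}

Let $\Phi$ be unital. Take $\alpha=\beta=I/d$, and measure $\Lambda$ on $n$ copies of the Choi state. By Proposition~\ref{prop:rep} and \eqref{eq:simple},
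\[
\E\big|\hat\Lambda-\gamma(\Phi)^{1/2}\big|\le\frac{19\,d}{\sqrt n}\,.
\]
Thus $O(d^2/g)$ non-adaptive queries distinguish $\gamma(\Phi)\ge2g$ from $\gamma(\Phi)\le g$. The cost does not depend on the Kraus rank, whereas the cost of tomography grows linearly with it.

The hard channels of Theorem~\ref{thm:lower} are not unital. The following result, proved in Appendix~\ref{app:unital}, shows that Choi states cannot be used more efficiently even for unital, reversible channels.

\begin{proposition}\label{prop:unital}
Let $d$ be even, $\gamma_*\le1/4$ and $\varepsilon\le1/6$. Suppose that a measurement on $n$ copies of the Choi state returns an $\varepsilon$-estimate of $\gamma(\Phi)$ for every unital, self-adjoint $\Phi$ with gap at least $\gamma_*$. Then $n\ge d^2/(5400\,\gamma_*\varepsilon^2)$.
\end{proposition}

\subsection{Gibbs samplers}

Suppose that $\Phi$ is known to preserve $\sigma=e^{-K}/\tr e^{-K}$ for a given Hermitian matrix $K$, and that we can prepare $\phi_\sigma$. Measuring $\Lambda$ on $n$ copies of $\rho_\sigma$ gives, by \eqref{eq:risk},
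\[
\E\big|\hat\Lambda-\gamma(\Phi)^{1/2}\big|
\le6\Big(\frac{6\tr(e^{K})\tr(e^{-K})+4\|\sigma^{-1}\|\log(2d^2)}{n}\Big)^{1/2}.
\]
When only a few eigenvalues of $\sigma$ are close to $\sigma_*$, this improves on the worst-case rate \eqref{eq:simple} by a factor of up to $(d/\log d)^{1/2}$.

\subsection{Channels without a one-step gap}

A channel may converge even though $\lambda(\Phi)=1$. As with the classical pseudo-spectral gap \citep{paulin2015}, the remedy is to look at powers. Let $\sigma\ge\sigma_*I$, and define the relaxation time
\[
T=\min\{t\ge1:\lambda(\Phi^t)\le1/2\}\,.
\]
Let $t_{\rm mix}$ be the least $t$ such that $\|\Phi^t(\xi)-\sigma\|_1\le1/2$ for all states $\xi$. These two times agree up to a factor $O(\log(1/\sigma_*))$. Indeed, \eqref{eq:mix} applied to $\Phi^T$ gives $t_{\rm mix}\le T\lceil\log_2(2\sigma_*^{-1/2})\rceil$. Conversely, $\Phi^{t_{\rm mix}}$ at least halves the trace distance between any two states. For centered $Y$, the numerical radius of $P^{jt_{\rm mix}}Y$ is therefore at most $2^{1-j}\|Y\|$, and so
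\[
\|P^{jt_{\rm mix}}Y\|_\sigma\le2^{2-j}\|Y\|\le2^{2-j}\sigma_*^{-1/2}\|Y\|_\sigma\,.
\]
This gives $T\le t_{\rm mix}\lceil\log_2(8\sigma_*^{-1/2})\rceil$.

\begin{corollary}
Suppose that $\sigma\ge\sigma_*I$ is unknown and that $T\le T_*$. With $O(T_*\,d\,\sigma_*^{-1}\log(1/\sigma_*))$ queries, one can find $\hat T$ such that $T\le\hat T<4T$ with probability at least $2/3$.
\end{corollary}

\begin{proof}
The sequence $\lambda(\Phi^t)$ is non-increasing and submultiplicative. In particular, $\Phi^{T_*}$ has gap at least $1/2$. Apply the first step of Algorithm 2 to this channel with $\eta=1/50$. Within the stated cost, we obtain $\tau\approx_\eta\sigma$ with probability at least $0.99$.

Let $j_*=\lceil\log_2T_*\rceil+1$ and $0\le j\le j_*$. Proposition~\ref{prop:rep}(iii) applies to $\Phi^{2^j}$ with the same $\tau$, and the resulting value of $G$ is within $0.05$ of $\gamma(\Phi^{2^j})$. By \eqref{eq:simple}, $O(2^jd/\sigma_*)$ queries estimate $\lambda(\Phi^{2^j})$ to within $1/8$ with probability at least $0.9$. A median of $O(j_*-j+1)$ repetitions lowers the failure probability to $2^{j-j_*}/20$. Summing over $j$, the total cost is $O(T_*d/\sigma_*)$, and the total failure probability is at most $1/10$.

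Return the least $2^j$ whose estimate is at most $3/8$. If all estimates are accurate, then $\lambda(\Phi^{\hat T})\le1/2$, so $\hat T\ge T$. Every $2^j\ge2T$ has $\lambda(\Phi^{2^j})\le1/4$ and passes the test, so $\hat T<4T$.
\end{proof}

\bigskip
\noindent{\LARGE\bf Appendix}
\appendix

\section{Proof of Theorem~\ref{thm:tail}}\label{app:tail}

\noindent{\bf Theorem \ref{thm:tail}.} \textit{For every $u>0$,}
\[
\tr\Big[(I_\cV\otimes\rho^{\otimes n})\,\mathbb I\big\{H^{1/2}\le G^{1/2}-u\big\}\Big]
\le\exp\Big(L-\frac{nu^2}{8r}\Big).
\]

\begin{proof}
Since $H\ge0$, we may assume that $0<u\le G^{1/2}$. We also need the bound $G\le r$. It follows from
\[
\cE_\rho(X,Y)^{1/2}\le\|X\|+\|Y\|
\le\|\alpha^{-1}\|^{1/2}\|X\|_\alpha+\|\beta^{-1}\|^{1/2}\|Y\|_\beta
\le r^{1/2}\|(X,Y)\|\,.
\]

Let $\Omega\in\cH\otimes\cH$ be a purification of $\rho$. We work on $\cV\otimes(\cH\otimes\cH)^{\otimes n}$, with $Z_i$ and $H$ acting trivially on the purifying factors. Let $\Pi_i$ be the projection onto $\Omega$ in the $i$th copy, and put
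\[
Q_i=I-\Pi_i,\qquad N=\sum_{i=1}^nQ_i\,.
\]
Thus $N$ counts the copies that are not in the state $\Omega$.

We first record two operator inequalities. Let $A$ be the operator on $\cV$ with $\langle v,Aw\rangle=\tr(\rho D_v^*D_w)$. Then $A\ge GI$ and $\Pi_iZ_i^*Z_i\Pi_i=A\otimes\Pi_i$. Therefore
\begin{equation}\label{eq:PP}
\sum_i\Pi_iZ_i^*Z_i\Pi_i\ge G(n-N)\,.
\end{equation}
Next, each $Q_iZ_i^*Z_iQ_i$ commutes with all the $Q_j$. Consider the joint eigenspace on which $Q_i=1$ exactly for $i\in K$. There $N=|K|$, and the quadratic form of $\sum_iQ_iZ_i^*Z_iQ_i$ equals that of $\sum_{i\in K}Z_i^*Z_i$. Lemma~\ref{lem:gram} gives
\begin{equation}\label{eq:QQ}
\sum_iQ_iZ_i^*Z_iQ_i\le R+rN\,.
\end{equation}

We now conjugate $H$ by an exponential weight, as in \citet{combes1973}. For $z\in[0,1]$, let $H_z$ be the Hermitian part of $e^{zN}He^{-zN}$. The operator $Z_i^*Z_i$ commutes with $Q_j$ for $j\ne i$, and $e^{zQ_i}=\Pi_i+e^zQ_i$. Hence, for any vector $x$, with $p_i=Z_i\Pi_ix$ and $q_i=Z_iQ_ix$,
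\[
\langle x,H_zx\rangle=\frac1n\sum_i\Big(\|p_i\|^2+\|q_i\|^2+2\cosh(z)\operatorname{Re}\langle p_i,q_i\rangle\Big).
\]
Set $b=u/(2G^{1/2})$, which lies in $(0,1/2]$. Since $\cosh^2z<3$,
\[
2\cosh(z)\,|\langle p_i,q_i\rangle|\le b\|p_i\|^2+\frac3b\|q_i\|^2.
\]
Combining this with \eqref{eq:PP}, \eqref{eq:QQ} and $G\le r$, we obtain
\begin{equation}\label{eq:form}
H_z\ \ge\ (1-b)G\Big(1-\frac Nn\Big)-\frac{3(R+rN)}{bn}\ \ge\ a-\kappa N,
\end{equation}
where
\[
a=(1-b)G-\frac{3R}{bn},\qquad \kappa=\frac{4r}{bn}\,.
\]

The term $\kappa N$ can be absorbed by letting the weight decrease in time. Fix a unit vector $v\in\cV$, and put $x_0=v\otimes\Omega^{\otimes n}$. For $0\le t\le1/\kappa$, define
\[
x_t=e^{(1-\kappa t)N}e^{-tH}x_0\,.
\]
The notation is consistent at $t=0$, because $Nx_0=0$. By \eqref{eq:form},
\[
\frac{d}{dt}\|x_t\|^2=-2\big\langle x_t,(\kappa N+H_{1-\kappa t})x_t\big\rangle\le-2a\|x_t\|^2.
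\]
At $t=1/\kappa$ the weight is the identity, so $\langle x_0,e^{-2H/\kappa}x_0\rangle\le e^{-2a/\kappa}$. Summing over an orthonormal basis of $\cV$ yields
\[
\tr\big[(I_\cV\otimes\rho^{\otimes n})\,e^{-2H/\kappa}\big]\le m\,e^{-2a/\kappa}.
\]

Finally, let $y=(G^{1/2}-u)^2$. Since $\mathbb I\{H\le y\}\le e^{2(y-H)/\kappa}$, the quantity in the theorem is at most $m\exp(-2(a-y)/\kappa)$. Now $G-y\ge uG^{1/2}$ and $bG=uG^{1/2}/2$, so
\[
\frac{2(a-y)}{\kappa}\ge\frac{bn}{2r}\Big(\frac{uG^{1/2}}2-\frac{3R}{bn}\Big)=\frac{nu^2}{8r}-\frac{3R}{2r}\,.
\]
The claim follows from the definition of $L$.
\end{proof}

\section{Proof of Proposition~\ref{prop:unital}}\label{app:unital}

\noindent{\bf Proposition \ref{prop:unital}.} \textit{Let $d$ be even, $\gamma_*\le1/4$ and $\varepsilon\le1/6$. Suppose that a measurement on $n$ copies of the Choi state returns an $\varepsilon$-estimate of $\gamma(\Phi)$ for every unital, self-adjoint $\Phi$ with gap at least $\gamma_*$. Then $n\ge d^2/(5400\,\gamma_*\varepsilon^2)$.}

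\begin{proof}
Put $g=2\gamma_*$ and $h=3\varepsilon$. Let $W$ be either zero or a traceless self-adjoint unitary, and define
\[
\Phi_W(\xi)=(1-g)\xi+\frac gd\big(\tr(\xi)I+h\tr(W\xi)W\big)\,.
\]
Its Choi state is $(1-g)\phi_{I/d}\phi_{I/d}^*+g\nu_W$, where $\nu_W=(I+hW^T\otimes W)/d^2$ is a state. Hence $\Phi_W$ is a channel, and it is unital and self-adjoint. On traceless matrices, $\Phi_0$ is multiplication by $1-g$. For $W\ne0$, the eigenvalue in the direction $W$ rises to $1-g+gh$, and the others are unchanged. The gaps are thus $g$ and $g(1-h)\ge\gamma_*$, and an $\varepsilon$-estimate distinguishes them.

A copy of the Choi state can be prepared from $\tilde\nu_W=(1-g)\oplus g\nu_W$ without knowing $W$. Moreover,
\[
\tr(\tilde\nu_W\,\tilde\nu_0^{-1}\tilde\nu_{W'})=1+\frac{gh^2}{d^2}\big(\tr WW'\big)^2.
\]
Let $W$ and $W'$ be independent Haar conjugates of a fixed traceless self-adjoint unitary $W_0$. Then $\tr WW'$ has the law of $f(V)=\tr(W_0VW_0V^*)$, with $V$ Haar distributed. The function $f$ has mean zero and is $2\sqrt d$-Lipschitz in the Hilbert--Schmidt metric. By \citet[Corollary~17]{meckes2013}, an $\ell$-Lipschitz function on the unitary group of dimension $d$ exceeds its mean by $u$ with probability at most $\exp(-du^2/(12\ell^2))$. Therefore $\mathbb P(|f|\ge u)\le2e^{-u^2/48}$.

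Let $x=ngh^2/d^2$. If $x\le1/300$, then
\[
\E\Big(1+\frac{gh^2f^2}{d^2}\Big)^n\le\E e^{xf^2}\le1+\frac{96x}{1-48x}<\frac{13}9\,,
\]
which contradicts Lemma~\ref{lem:second}. So $x>1/300$, and the bound on $n$ follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Aaronson(2006)]{aaronson2006}
Aaronson, S. (2006). QMA/qpoly $\subseteq$ PSPACE/poly: de-Merlinizing quantum protocols. In \emph{Proc. 21st IEEE Conference on Computational Complexity}.

\bibitem[Ahlswede and Winter(2002)]{ahlswede2002}
Ahlswede, R. and Winter, A. (2002). Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} \textbf{48} 569--579.

\bibitem[Bandeira et~al.(2023)]{bandeira2023}
Bandeira, A.~S., Boedihardjo, M.~T. and van Handel, R. (2023). Matrix concentration inequalities and free probability. \emph{Invent. Math.} \textbf{234} 419--487.

\bibitem[Beigi(2013)]{beigi2013}
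Beigi, S. (2013). A new quantum data processing inequality. \emph{J. Math. Phys.} \textbf{54} 082202.

\bibitem[Ben-Aroya et~al.(2010)]{benaroya2010}
Ben-Aroya, A., Schwartz, O. and Ta-Shma, A. (2010). Quantum expanders: motivation and construction. \emph{Theory Comput.} \textbf{6} 47--79.

\bibitem[Bookatz et~al.(2013)]{bookatz2013}
Bookatz, A.~D., Jordan, S.~P., Liu, Y.-K. and Wocjan, P. (2013). Quantum nonexpander problem is quantum-Merlin-Arthur-complete. \emph{Phys. Rev. A} \textbf{87} 042317. arXiv:1210.0787.

\bibitem[Chen et~al.(2023)]{chen2023}
Chen, C.-F., Kastoryano, M.~J. and Gily\'en, A. (2023). An efficient and exact noncommutative quantum Gibbs sampler. arXiv:2311.09207.

\bibitem[Chen et~al.(2026)]{chen2026}
Chen, K., Girardi, F., Oufkir, A., Yu, N. and Zhang, Z. (2026). Quantum channel tomography: optimal bounds and a Heisenberg-to-classical phase transition. arXiv:2604.17369.

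\bibitem[Combes and Thomas(1973)]{combes1973}
Combes, J.~M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} \textbf{34} 251--270.

\bibitem[Connolly et~al.(2026)]{connolly2026}
Connolly, A., Herbert, S. and Sorci, J. (2026). Quasi-optimal quantum Markov chain spectral gap estimation. arXiv:2601.07601.

\bibitem[Fill(1991)]{fill1991}
Fill, J.~A. (1991). Eigenvalue bounds on convergence to stationarity for nonreversible Markov chains, with an application to the exclusion process. \emph{Ann. Appl. Probab.} \textbf{1} 62--87.

\bibitem[Hansen and Pedersen(2003)]{hansen2003}
Hansen, F. and Pedersen, G.~K. (2003). Jensen's operator inequality. \emph{Bull. London Math. Soc.} \textbf{35} 553--564.

\bibitem[Harrow et~al.(2017)]{harrow2017}
Harrow, A.~W., Lin, C.~Y.-Y. and Montanaro, A. (2017). Sequential measurements, disturbance and property testing. In \emph{Proc. 28th ACM--SIAM Symposium on Discrete Algorithms}.

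\bibitem[Hastings(2007)]{hastings2007}
Hastings, M.~B. (2007). Random unitaries give quantum expanders. \emph{Phys. Rev. A} \textbf{76} 032315.

\bibitem[Hsu et~al.(2019)]{hsu2019}
Hsu, D., Kontorovich, A., Levin, D.~A., Peres, Y., Szepesv\'ari, C. and Wolfer, G. (2019). Mixing time estimation in reversible Markov chains from a single sample path. \emph{Ann. Appl. Probab.} \textbf{29} 2439--2480.

\bibitem[Ji et~al.(2008)]{ji2008}
Ji, Z., Wang, G., Duan, R., Feng, Y. and Ying, M. (2008). Parameter estimation of quantum channels. \emph{IEEE Trans. Inform. Theory} \textbf{54} 5172--5185.

\bibitem[Meckes and Meckes(2013)]{meckes2013}
Meckes, E.~S. and Meckes, M.~W. (2013). Spectral measures of powers of random matrices. \emph{Electron. Commun. Probab.} \textbf{18}, no.~78.

\bibitem[Mele and Bittel(2025)]{mele2025}
Mele, A.~A. and Bittel, L. (2025). Optimal learning of quantum channels in diamond distance. Preprint.

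\bibitem[O'Donnell and Wadhwa(2025)]{odonnell2025}
O'Donnell, R. and Wadhwa, C. (2025). Instance-optimal quantum state certification with entangled measurements. Preprint.

\bibitem[O'Donnell and Wright(2015)]{odonnell2015}
O'Donnell, R. and Wright, J. (2015). Quantum spectrum testing. In \emph{Proc. 47th ACM Symposium on Theory of Computing}.

\bibitem[Paulin(2015)]{paulin2015}
Paulin, D. (2015). Concentration inequalities for Markov chains by Marton couplings and spectral methods. \emph{Electron. J. Probab.} \textbf{20}, no.~79.

\bibitem[Pelecanos et~al.(2026)]{pelecanos2026}
Pelecanos, A., Spilecki, J., Tang, E. and Wright, J. (2026). The Keyl--Werner algorithm is not optimal for spectrum estimation. arXiv:2607.27117.

\bibitem[Qin et~al.(2019)]{qin2019}
Qin, Q., Hobert, J.~P. and Khare, K. (2019). Estimating the spectral gap of a trace-class Markov operator. \emph{Electron. J. Stat.} \textbf{13} 1790--1822.

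\bibitem[Temme et~al.(2010)]{temme2010}
Temme, K., Kastoryano, M.~J., Ruskai, M.~B., Wolf, M.~M. and Verstraete, F. (2010). The $\chi^2$-divergence and mixing times of quantum Markov processes. \emph{J. Math. Phys.} \textbf{51} 122201.

\bibitem[Temme et~al.(2011)]{temme2011}
Temme, K., Osborne, T.~J., Vollbrecht, K.~G., Poulin, D. and Verstraete, F. (2011). Quantum Metropolis sampling. \emph{Nature} \textbf{471} 87--90.

\bibitem[Tropp(2012)]{tropp2012}
Tropp, J.~A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} \textbf{12} 389--434.

\bibitem[Wolfer and Kontorovich(2019)]{wolfer2019}
Wolfer, G. and Kontorovich, A. (2019). Estimating the mixing time of ergodic Markov chains. In \emph{Proc. 32nd Conference on Learning Theory}. arXiv:1902.01224.

\end{thebibliography}

\end{document}
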